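\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\allowdisplaybreaks
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\begin{document}

\title{\bf Instability Ranges of Axial and Asymmetric Systems in
Self-Interacting Brans-Dicke Gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper studies the adiabatic stability of isolated static bodies
in self-interacting Brans-Dicke gravity. We construct a relativistic
homologous perturbation and compute its energy exactly. This gives an
instability criterion that holds for any shape, anisotropy and field
strength. For a massive scalar field, every sufficiently weakly
gravitating body is found to be unstable below an explicit index
$\Gamma_N>4/3$, and in particular at $\Gamma=1$. For perfect fluid
stars in the Newtonian limit, we obtain a necessary and sufficient
condition for stability under all perturbations. When
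$\omega_{BD}\geq-9/8$, the radial threshold lies between $4/3$ and
$(4+\kappa)/3$, where
$\kappa e^{\kappa+2}=(\kappa+4)/(2\omega_{BD}+3)$, for every
decreasing density profile and every scalar mass. For vanishing
potential, we also evaluate the criterion at post-Newtonian order for
any shape, and at arbitrary compactness for spheres.
\end{abstract}

\section{Introduction}

The accelerated expansion of the universe has renewed interest in
theories that add a scalar field to general relativity. The simplest
of these is Brans-Dicke theory \cite{BD}. When the field has a
potential, one obtains self-interacting Brans-Dicke (SBD) gravity,
which contains metric $f(R)$ gravity as the case $\omega_{BD}=0$. The
potential gives the scalar force a finite range, so the effective
strength of gravity changes as a body contracts. This affects the
stability of stars.

Stellar stability is usually expressed through the adiabatic index
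$\Gamma$. The Newtonian (N) threshold is $4/3$ \cite{Ledoux}, and
Chandrasekhar \cite{Ch} showed that general relativity raises it.
Nutku \cite{Nutku} and Ni \cite{Ni} found the post-Newtonian (pN) shift
for fluid spheres in Brans-Dicke theory and in the parametrized pN
framework. Turning point principles have been proved for spherical
stars in Newtonian and Einstein gravity \cite{TPP}, and Lin, Wang and
Zhu \cite{LWZ} recently treated non-isentropic Newtonian stars. In
scalar-tensor gravity, there are turning point and variational studies
of spheres \cite{Harada}, as well as numerical studies of particular
radial and axisymmetric models \cite{Num}.

Three works are closest to ours. Sharif and Manzoor \cite{SM},
following Sharif and Bhatti \cite{SB}, considered anisotropic systems
with axial and reflection symmetry in the N and pN limits of SBD
gravity. They reported stability for $\Gamma=1$, instability for
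$0<\Gamma<1$ and collapse for $\Gamma>1$, from an inequality that
contains undetermined perturbation amplitudes. They later studied
radial oscillations with a massive field and gave $4/3$ as the N
threshold \cite{SM2}. Sakstein \cite{Sak} derived the N radial
pulsation equation in scalar-tensor gravity and applied it to chameleon
models. He concluded that the threshold can fall below $4/3$ and obeys
no universal bound.

In this paper, we obtain an instability criterion in the full SBD
theory that needs no symmetry and can be evaluated from the equilibrium
alone. We then prove a converse in the N limit, with bounds that do not
depend on the structure of the star. The next section describes the
theory and the equilibria. Section \textbf{3} constructs the
perturbation and derives the instability ranges. The last section
compares them with earlier work, and Appendix \textbf{A} contains the
longer calculations.

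\section{Self-Interacting Brans-Dicke Theory}

We write $\omega=\omega_{BD}>-3/2$, set $G_0=c=1$ and start from
\begin{equation}\label{action}
\mathcal S=\frac{1}{16\pi}\int d^4x\sqrt{-\tilde g}\left[\phi\tilde R
-\frac{\omega}{\phi}\tilde\nabla^\alpha\phi\tilde\nabla_\alpha\phi
-V(\phi)\right]+\mathcal S_m[\tilde g].
\end{equation}
Far from the body $\phi\to1$. The cosmological constant is neglected,
so $V(1)=V'(1)=0$. We introduce
\[
\alpha=a^2=\frac1{2\omega+3},\qquad \phi=e^{-2a\sigma},\qquad
g=\phi\tilde g,\qquad U(\sigma)=\frac{V}{4\phi^2},
\]
with $a>0$. The gravitational Lagrangian becomes
$[R(g)-2(\nabla\sigma)^2-4U]/16\pi$. The scalar mass $\mu$ is given by
$\mu^2=U''(0)=\alpha V''(1)$. We assume that either $\mu>0$ or
$V\equiv0$.

The matter has energy-momentum tensor
\[
T_{\alpha\beta}=(\rho+p)u_\alpha u_\beta+pg_{\alpha\beta}
+\Pi_{\alpha\beta},
\]
where $\Pi_{\alpha\beta}$ is an arbitrary trace-free spatial stress.
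The physical density and mean pressure are $\tilde\rho=\phi^2\rho$ and
$\tilde p=\phi^2p$. The motion is adiabatic, in the sense that the
energy of each material element is a smooth function of its strain
\cite{CQ}. This includes perfect fluids and allows any equilibrium
anisotropy. The only material coefficient that we need is the index for
\emph{isotropic} compression of an element,
\begin{equation}\label{eos}
d\tilde p=\Gamma\frac{\tilde p}{\tilde\rho+\tilde p}\,d\tilde\rho .
\end{equation}
We take $\Gamma$ to be constant. Suppose that all physical lengths in
an element are multiplied by $e^\Theta$. By the first law and
Eq.(\ref{eos}), its energy per unit original volume becomes
\begin{equation}\label{dil}
\tilde\rho-3\tilde p\,\Theta+\tfrac92(\Gamma-1)\tilde p\,\Theta^2
+O(\Theta^3).
\end{equation}

The equilibrium is a static solution
$ds^2=-A^2dt^2+h_{ij}dx^idx^j$ on $\mathbb R\times\mathbb R^3$, with
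$A=e^\nu>0$. From now on $\nabla$, $\Delta$, $R$ and $dV$ refer to $h$,
and $S_{ij}=ph_{ij}+\Pi_{ij}$. The field equations imply
\begin{align}
R&=16\pi\rho+2|\nabla\sigma|^2+4U,\label{ham}\\
\Delta A&=A\,[4\pi(\rho+3p)-2U],\label{lapse}\\
\dv(A\nabla\sigma)&=A\,[4\pi a(\rho-3p)+U'].\label{wave}
\end{align}
The body is bounded. In its interior $\rho>0$, $p>0$ and
$\rho h_{ij}+S_{ij}$ is positive definite. At infinity we impose the
usual static expansion, with corresponding decay of derivatives,
\begin{equation}\label{fall}
h_{ij}=\Big(1+\frac{2M}r\Big)\delta_{ij}+O(r^{-2}),\quad
A=1-\frac Mr+O(r^{-2}),\quad \sigma=O(r^{-1}).
\end{equation}
If $\mu>0$, then $\sigma$ decays exponentially.

This class contains the isolated equilibria with axial and reflection
symmetry. The metric of \cite{SM} has an additional term
$2L\,dt\,d\theta$. In equilibrium, however, the matter is at rest along
the Killing field $\partial_t$ and carries no energy flux, so
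$\partial_t$ is an eigenvector of the Ricci tensor. An asymptotically
flat spacetime on $\mathbb R\times\mathbb R^3$ with an everywhere
timelike Killing field of this kind is static, by Lichnerowicz's
theorem \cite{Lich}.

\section{Dynamics}

In this section, we first show that a perturbation of negative energy
grows exponentially. We then construct a perturbation whose energy can
be calculated exactly and use it to find the instability ranges.

\subsection{Hydrodynamics}

We use spatial coordinates that move with the matter. Let $\mathcal A$,
$\beta^i$ and $K_{ij}$ be the lapse, shift and extrinsic curvature, and
let $\mathcal M$ be the ADM mass. The strain is determined by $\sigma$
and $h_{ij}+\beta_i\beta_j/(\mathcal A^2-|\beta|^2)$, and the proper
time in the metric $g$ is $(\mathcal A^2-|\beta|^2)^{1/2}dt$. Up to
terms of order $\beta^4$, the Lagrangian is therefore
\begin{align*}
&\frac1{16\pi}\int\Big[\mathcal A(K_{ij}K^{ij}-K^2)
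+\frac2{\mathcal A}(\dot\sigma-\beta\cdot\nabla\sigma)^2\Big]dV
+\int\frac{(\rho h_{ij}+S_{ij})\beta^i\beta^j}{2\mathcal A}\,dV\\
&\qquad-\mathcal M+\frac1{16\pi}\int\mathcal A\,\mathcal C\,d^3x,
\end{align*}
where
\[
\mathcal C=\sqrt h\,(R-2|\nabla\sigma|^2-4U-16\pi\rho).
\]
The equilibrium is a critical point of
$\mathcal V[h,\sigma]=\mathcal M-\frac1{16\pi}\int A\,\mathcal C\,d^3x$.
We denote the Hessian of $\mathcal V$ by $W$.

Write $q=(\delta h,\delta\sigma)$, $\mathcal A=A+n$, $\beta=\dot b$ and
$Z=(q,b)$. The quadratic part of the Lagrangian is
\[
\tfrac12(\dot Z,\dot Z)-\tfrac12W(q,q)
+\frac1{16\pi}\int n\,\mathcal C'(q)\,d^3x .
\]
Here $\mathcal C'$ is the linearization of $\mathcal C$ and, with
$\psi=\delta h-\mathcal L_bh$,
\begin{equation}\label{norm}
(Z,Z)=\int\Big[\frac{|\psi|^2-(\tr\psi)^2}{32\pi}
+\frac{(\delta\sigma-b\cdot\nabla\sigma)^2}{4\pi}
+(\rho h_{ij}+S_{ij})b^ib^j\Big]\frac{dV}A .
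\end{equation}
The linearized equations give $\mathcal C'(q)=0$ and
\begin{equation}\label{eom}
(Z_1,\ddot Z)=-W(q_1,q)\quad\text{for all }Z_1=(q_1,b_1)
\text{ with }\mathcal C'(q_1)=0 .
\end{equation}
As is customary for energy principles, we take the linear initial value
problem to be solvable for finite-energy data, with enough decay for
Eq.(\ref{eom}) to hold with $Z_1=Z$ and $Z_1=\dot Z$.

We impose maximal slicing, $\tr\dot\psi=0$. This is reached by
$t\to t+\tau$, where $\tau$ is the unique decaying solution of an
equation with the operator $\dv(A^2\nabla\,\cdot\,)$. The kinetic
energy $\frac12(\dot Z,\dot Z)$ is then non-negative and independent of
the remaining gauge freedom. We call the equilibrium \emph{unstable} if
this energy grows exponentially for some initial data. The following
argument combines the positivity of gravitational kinetic energy, used
by Prabhu and Wald \cite{PW}, with the convexity method of Laval,
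Mercier and Pellat \cite{LMP}.

Suppose that $q_0$ is square integrable, $\mathcal C'(q_0)=0$ and
$W(q_0,q_0)=-E<0$. Release this perturbation from rest, $\dot Z(0)=0$,
so that the momentum constraint holds. Choose the integration constant
$b(0)$ such that $2\dv b(0)=\tr\delta h(0)$. Then $\tr\psi=0$ at all
times, and the form (\ref{norm}) is non-negative on the span of $Z$ and
$\dot Z$. Put $J=(Z,Z)^{1/2}$. We have $J(0)>0$, since otherwise $q_0$
would be a coordinate change that fixes the body, and $E$ would vanish.

Taking $Z_1=\dot Z$ in Eq.(\ref{eom}) gives
$(\dot Z,\dot Z)+W(q,q)=-E$. Taking $Z_1=Z$ then gives
\[
J\ddot J+\dot J^2=2(\dot Z,\dot Z)+E .
\]
The Cauchy-Schwarz inequality yields $\dot J^2\leq(\dot Z,\dot Z)$, so
$J\ddot J\geq\dot J^2+E$. It follows that $\dot J\geq0$ and that
$(\dot J^2+E)/J^2$ is non-decreasing for $t\geq0$. Hence
$\ddot J\geq\lambda^2J$, with $\lambda^2=E/J(0)^2$, and
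\begin{equation}\label{growth}
(\dot Z,\dot Z)\geq\dot J^2\geq E\sinh^2\lambda t .
\end{equation}
Thus one such perturbation $q_0$ suffices for instability.

\subsection{Oscillations}

We now look for a relativistic form of the homologous displacement. We
solve the constraint by a conformal change and read off the energy from
the second variation of the mass. Both devices are standard; see, e.g.,
\cite{GSW}. Keeping the particles at fixed coordinates, consider
\begin{equation}\label{family}
h_\eta=e^{2w}h,\qquad \sigma_\eta=\sigma+\eta\chi,\qquad
w=\eta f+\tfrac12\eta^2f_2,
\end{equation}
with $f\to1$ and $f_2\to0$ at infinity. Let $X$ be a vector field that
vanishes near the body and equals $x^i\partial_i$ far away. For the
moment, we require $\chi-X\cdot\nabla\sigma$ to be smooth and compactly
supported.

Physical lengths are multiplied by $e^\Theta$, where
$\Theta=w+a\eta\chi$. This strain is isotropic, so $\Pi_{ij}$ does no
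work. Equation (\ref{dil}) gives
\begin{align}\nonumber
\frac{\mathcal C_\eta}{\sqrt h}={}&e^w\big(R-4\Delta w-2|\nabla w|^2
-2|\nabla\sigma_\eta|^2\big)-4e^{3w}U(\sigma_\eta)\\\label{Ceta}
&-16\pi e^{a\eta\chi}\big[\rho-3p\Theta+\tfrac92(\Gamma-1)p\Theta^2\big]
+O(\eta^3).
\end{align}
By Eq.(\ref{ham}), the first order term vanishes if
\begin{equation}\label{first}
\Delta f=[4\pi(\rho+3p)-2U]f-\nabla\sigma\cdot\nabla\chi
-[4\pi a(\rho-3p)+U']\chi .
\end{equation}
The two brackets are exactly those of Eqs.(\ref{lapse}) and
(\ref{wave}). Consequently, Eq.(\ref{first}) reduces to
\begin{equation}\label{v}
f=Av,\qquad \dv\big(A^2\nabla v+A\chi\nabla\sigma\big)=0,\qquad v\to1 .
\end{equation}
In particular, for $\chi=0$ the lapse itself solves the linearized
constraint. In general, Eq.(\ref{v}) has a unique solution. It has no
flux at infinity, so $v=1+O(r^{-2}\ln r)$ and $f=1-M/r+\dots$.

The second order term of Eq.(\ref{Ceta}) vanishes if
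$\Delta f_2-f_2\Delta A/A=-F$, where (see Appendix \textbf{A})
\begin{align}\label{F}
F&=\frac{\Delta A}Af^2+|\nabla f|^2+|\nabla\chi|^2+U''\chi^2+4U'f\chi
+6Uf^2+4\pi P,\\\label{P}
P&=a\chi(a\chi-2f)\rho
+\big[3f^2-6\alpha\chi^2+9(\Gamma-1)(f+a\chi)^2\big]p .
\end{align}
This equation reads $\dv[A^2\nabla(f_2/A)]=-AF$, with $F=O(r^{-4})$.
Its solution behaves as $f_2\sim c/r$, where $4\pi c=\int AF\,dV$. The
mass of the metric (\ref{family}) is therefore
\[
\mathcal M_\eta=e^\eta\big(M-\eta M+\tfrac12\eta^2c\big)
=M+\tfrac12\eta^2(c-M)+O(\eta^3).
\]

Pulling the family back by the flow of $-X$ restores the standard
asymptotic coordinates without changing the mass. The tangent to the
resulting family is
\[
q_0=(2fh-\mathcal L_Xh,\ \chi-X\cdot\nabla\sigma).
\]
By Eq.(\ref{fall}), both $2fh$ and $\mathcal L_Xh$ equal
$2(1+M/r)\delta_{ij}+O(r^{-2}\ln r)$. Hence $q_0$ is square integrable.
Since $\mathcal C_\eta=O(\eta^3)$ and $\mathcal V$ is stationary at
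$\eta=0$, we have $W(q_0,q_0)=c-M$. We denote this number by $W[\chi]$.
The identities
\begin{align*}
\int f^2\Delta A\,dV&=4\pi M-2\int f\nabla f\cdot\nabla A\,dV,\\
A|\nabla f|^2-2f\nabla f\cdot\nabla A&=A^3|\nabla v|^2-Av^2|\nabla A|^2,
\end{align*}
lead to the exact formula
\begin{align}\nonumber
W[\chi]={}&\frac1{4\pi}\int A\Big[A^2|\nabla v|^2-v^2|\nabla A|^2
+|\nabla\chi|^2+U''\chi^2\\\label{W}
&\hspace{2.2cm}+4U'f\chi+6Uf^2\Big]dV+\int AP\,dV .
\end{align}

The restriction on $\chi$ can now be removed. Equation (\ref{v}) and
Hardy's inequality give
$\int A^2|\nabla v|^2\leq\int\chi^2|\nabla\sigma|^2\leq
\text{const}\int|\nabla\chi|^2$. Thus $W[\chi]$ is continuous in the
norm $[\int(|\nabla\chi|^2+\mu^2\chi^2)]^{1/2}$. The functions used
above are dense among decaying functions of finite norm. A negative
value of $W$ on any such function therefore implies a negative value on
one of those used above.

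\subsection{Stability Analysis}

The expression (\ref{W}) is affine in $\Gamma$. Let $W_1[\chi]$ be its
value at $\Gamma=1$. Combining Eqs.(\ref{growth}) and (\ref{W}), we
obtain the main criterion.

\medskip\noindent\textbf{Result 1.} \emph{An equilibrium of Section
\textbf{2} is unstable whenever}
\begin{equation}\label{crit}
\Gamma<\Gamma_*[\chi]=1-\frac{W_1[\chi]}{9\int A(f+a\chi)^2p\,dV}
\end{equation}
\emph{for some decaying $\chi$ of finite norm for which the denominator
is non-zero. No symmetry or weak-field approximation is required.}
\medskip

If the equilibrium and $\chi$ are axially and reflection symmetric, the
growing perturbation can be chosen with the same symmetries. Equation
(\ref{v}) has the explicit solutions
\begin{equation}\label{explicit}
(\chi,v)=(0,1),\qquad (\chi,v)=\big(-A\sigma,\,1+\tfrac12\sigma^2\big).
\end{equation}
For example, the first gives
\begin{equation}\label{zero}
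\Gamma_*[0]=\frac23+\frac{\int A^3(|\nabla\nu|^2-6U)\,dV}
{36\pi\int A^3p\,dV}.
\end{equation}

\subsection*{Newtonian Approximation}

Consider a family of equilibria of fixed size, with fixed $\omega$ and
$V$, in which $\rho$, $\nu$, $\sigma$ and $h_{ij}-\delta_{ij}$ are of
order $\epsilon$, while $S_{ij}$ is of order $\epsilon^2$. In this
limit the scalar field is linear, i.e., unscreened. We use the notation
\[
s=|\mathbf x-\mathbf y|,\qquad Y=\frac{e^{-\mu s}}s,\qquad
\langle H\rangle=\iint\rho(\mathbf x)\rho(\mathbf y)H(s)\,d^3x\,d^3y .
\]
At leading order, $\nu=-s^{-1}*\rho$ and $\sigma=-aY*\rho$. The matter
moves in the potential
\[
\Phi=\nu+a\sigma=-\mathcal K*\rho,\qquad \mathcal K=s^{-1}+\alpha Y .
\]
Multiplying $\partial_jS_{ij}=-\rho\,\partial_i\Phi$ by $x^i$ and
integrating gives the virial identity
\begin{equation}\label{virial}
6\int p=\langle s^{-1}+\alpha(1+\mu s)Y\rangle .
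\end{equation}

For $\chi=O(\epsilon)$ we have $v=1+O(\epsilon^2)$. Up to
$O(\epsilon^3)$, Eq.(\ref{W}) becomes
\begin{align}\nonumber
W[\chi]={}&\frac1{4\pi}\int\big(|\nabla\chi|^2+\mu^2\chi^2
+4\mu^2\sigma\chi+3\mu^2\sigma^2-|\nabla\nu|^2\big)\\\label{WN}
&-2a\int\rho\chi+(9\Gamma-6)\int p .
\end{align}
Its minimum over $\chi$ is $9(\Gamma-\Gamma_N)\int p$ (see Appendix
\textbf{A}), where
\begin{equation}\label{GN}
\Gamma_N=\frac43+\frac{\alpha\,\langle\mu^2s^2Y\rangle}
{3\,\langle s^{-1}+\alpha(1+\mu s)Y\rangle}.
\end{equation}
This depends on the density distribution but not otherwise on the
anisotropy. To bound it, define
\begin{equation}\label{kappa}
\kappa=\max_{z>0}\frac{\alpha z^2e^{-z}}{1+\alpha(1+z)e^{-z}}
<\frac{4\alpha}{e^2}.
\end{equation}
At the maximum, $(z-2)e^z=\alpha(z+2)$ and the quotient equals $z-2$.
Thus $\kappa$ is the positive root of
$\kappa e^{\kappa+2}=\alpha(\kappa+4)$.

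\medskip\noindent\textbf{Result 2.} \emph{For every fixed
$\Gamma<\Gamma_N$, the equilibria are unstable in the full theory when
$\epsilon$ is small enough. We have $\Gamma_N=4/3$ if $V\equiv0$, and
$4/3<\Gamma_N<(4+\kappa)/3$ if $\mu>0$.}
\medskip

We next prove a converse in the N limit. For anisotropic matter,
$\Gamma$ leaves the response to shear undetermined and cannot by itself
guarantee stability. We therefore consider a spherical perfect fluid
star of radius $r_1$, subject to arbitrary perturbations. We assume
that $\rho$ is continuous, is $C^1$ for $r<r_1$ and vanishes at $r_1$,
with $\rho'<0$ for $0<r<r_1$. Primes on $\rho$, $p$, $\Phi$ and other
radial functions denote $d/dr$. In equilibrium, $p'=-\rho\Phi'$ and
$p(r_1)=0$.

A displacement $\boldsymbol\xi$ obeys
$\rho\ddot{\boldsymbol\xi}=-\nabla\delta p-\delta\rho\nabla\Phi
+\rho\nabla(\mathcal K*\delta\rho)$, where
$\delta\rho=-\dv(\rho\boldsymbol\xi)$ and
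$\delta p=-\Gamma p\dv\boldsymbol\xi-p'\xi_r$. This equation conserves
$\int\rho|\dot{\boldsymbol\xi}|^2+Q$, with
\begin{equation}\label{Q}
Q=\int\Big[\Gamma p(\dv\boldsymbol\xi)^2+2p'\xi_r\dv\boldsymbol\xi
+\frac{p'\rho'}\rho\xi_r^2\Big]-\int\delta\rho\,\mathcal K*\delta\rho .
\end{equation}
If $Q\geq0$, the kinetic energy stays bounded and we call the star
\emph{stable}. If $Q$ takes a negative value, the argument leading to
Eq.(\ref{growth}) gives exponential growth. Since $Q$ is rotation
invariant, the spherical average of $\boldsymbol\xi$ and the remainder
contribute separately.

\medskip\noindent\emph{Non-radial perturbations.} Here the
Antonov-Lebovitz argument \cite{AL} carries over to the kernel
$\mathcal K$. With $\Gamma_s(r)=d\ln p/d\ln\rho$ evaluated along the
equilibrium, Eq.(\ref{Q}) can be written as
\begin{equation}\label{Qnr}
Q=\int(\Gamma-\Gamma_s)p(\dv\boldsymbol\xi)^2
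+\int\frac{\Phi'}{|\rho'|}\delta\rho^2
-\int\delta\rho\,\mathcal K*\delta\rho .
\end{equation}
On harmonics of degree $l$, convolution with $\mathcal K$ has a radial
kernel $\mathcal K_l(r,y)$. This is a positive combination of the Green
functions of $-r^{-2}\partial_rr^2\partial_r+l(l+1)r^{-2}+m^2$ for
$m=0$ and $m=\mu$. The maximum principle gives
$0<\mathcal K_l\leq\mathcal K_1$ for $l\geq1$. Differentiating
$\Phi=-\mathcal K*\rho$ in a fixed direction gives
$\Phi'(r)=\int\mathcal K_1(r,y)|\rho'(y)|y^2dy$. For any radial
amplitude $u$, we have
\[
2|u(r)u(y)|\leq u(r)^2\frac{|\rho'(y)|}{|\rho'(r)|}
+u(y)^2\frac{|\rho'(r)|}{|\rho'(y)|},
\]
and hence
\[
\iint\mathcal K_l\,u(r)u(y)\,r^2y^2dr\,dy\leq
\int\frac{\Phi'}{|\rho'|}u^2r^2dr,\qquad l\geq1 .
\]
Thus $Q\geq0$ on non-radial perturbations if $\Gamma\geq\Gamma_s$
everywhere. Suppose instead that $\Gamma<\Gamma_s$ in some shell. Take
$\rho\boldsymbol\xi$ to be a divergence-free meridional circulation in
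that shell, with $\xi_r\not\equiv0$. Then $\delta\rho=0$ and
$\dv\boldsymbol\xi=-\xi_r\rho'/\rho\not\equiv0$, so $Q<0$.

\medskip\noindent\emph{Radial perturbations.} Now $\rho\boldsymbol\xi$
is a gradient. In Fourier space, the identity
$k^2/(k^2+\mu^2)=1-\mu^2/(k^2+\mu^2)$ then gives
\[
\int\delta\rho\,\mathcal K*\delta\rho=4\pi(1+\alpha)\int\rho^2\xi_r^2
-\alpha\mu^2\iint\rho_x\rho_yY\,\boldsymbol\xi_x\cdot\boldsymbol\xi_y ,
\]
where the subscripts $x$ and $y$ indicate the point of evaluation. The
second and third terms in the bracket of Eq.(\ref{Q}) add up to
$-\Phi'(\rho\xi_r^2)'-4\rho\Phi'\xi_r^2/r$. We integrate by parts and
use $\Delta\Phi=4\pi(1+\alpha)\rho-\alpha\mu^2Y*\rho$ to obtain
\begin{equation}\label{Qr}
Q=\int\Big[\Gamma p(\dv\boldsymbol\xi)^2-\frac{4\rho\Phi'}r\xi_r^2\Big]
-\frac{\alpha\mu^2}2\iint\rho_x\rho_yY\,
|\boldsymbol\xi_x-\boldsymbol\xi_y|^2 .
\end{equation}
The first integral has its usual Newtonian form. The last term, which
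comes from the finite range of the scalar force, is never positive.
Radial stability is equivalent to $\Gamma\geq\Gamma_r$, where
\begin{equation}\label{Gr}
\Gamma_r=\sup_{\boldsymbol\xi\ \mathrm{radial}}
\frac{4\int\rho\Phi'\xi_r^2/r+\frac12\alpha\mu^2\iint\rho_x\rho_yY
|\boldsymbol\xi_x-\boldsymbol\xi_y|^2}{\int p(\dv\boldsymbol\xi)^2}.
\end{equation}
The choice $\boldsymbol\xi=\mathbf x$ gives $\Gamma_r\geq\Gamma_N$,
which independently confirms Eq.(\ref{GN}).

For an upper bound, put $\boldsymbol\xi=\zeta(r)\mathbf x$ and use
\[
|\boldsymbol\xi_x-\boldsymbol\xi_y|^2
=\zeta_x^2\,\mathbf x\cdot(\mathbf x-\mathbf y)
+\zeta_y^2\,\mathbf y\cdot(\mathbf y-\mathbf x)
+(\zeta_x-\zeta_y)^2\,\mathbf x\cdot\mathbf y .
\]
Since $r^2(\dv\boldsymbol\xi)^2=r^4\zeta'^2+3(r^3\zeta^2)'$,
Eq.(\ref{Qr}) becomes
\[
Q=\Gamma\int pr^2\zeta'^2+(3\Gamma-4)\int\rho r\Phi'\zeta^2-Q_1-Q_2,
\]
where
\begin{align*}
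Q_1&=\alpha\mu^2\iint\rho_x\rho_yY\,\zeta_x^2\,
\mathbf x\cdot(\mathbf x-\mathbf y),\\
Q_2&=\frac{\alpha\mu^2}2\iint\rho_x\rho_yY\,(\zeta_x-\zeta_y)^2\,
\mathbf x\cdot\mathbf y .
\end{align*}
For any function $H\geq0$, we have
\begin{equation}\label{refl}
\int\rho_yH(s)\,\mathbf x\cdot(\mathbf x-\mathbf y)\,d^3y
=\int_{\mathbf x\cdot\mathbf z>0}
[\rho(\mathbf x-\mathbf z)-\rho(\mathbf x+\mathbf z)]\,
H(|\mathbf z|)\,\mathbf x\cdot\mathbf z\,d^3z\geq0,
\end{equation}
because $\rho$ decreases outwards. The left side equals $r\Phi'$ for
$H=H_0=[1+\alpha(1+\mu s)e^{-\mu s}]/s^3$. By Eq.(\ref{kappa}), the
function $H=\kappa H_0-\alpha\mu^2Y$ is non-negative. This proves the
first of the inequalities
\begin{equation}\label{two}
Q_1\leq\kappa\int\rho r\Phi'\zeta^2,\qquad
Q_2\leq\alpha\int pr^2\zeta'^2 .
\end{equation}
The second is proved in Appendix \textbf{A}. Together, they give
\[
Q\geq(\Gamma-\alpha)\int pr^2\zeta'^2
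+(3\Gamma-4-\kappa)\int\rho r\Phi'\zeta^2 .
\]

\medskip\noindent\textbf{Result 3.} \emph{In the N limit, a perfect
fluid star as above is stable under all perturbations if and only if}
\[
\Gamma\geq\max\big\{\Gamma_r,\ \sup\nolimits_r\Gamma_s(r)\big\}.
\]
\emph{Otherwise, it has a growing perturbation with axial and
reflection symmetry. For every such star and every $\mu>0$,}
\begin{equation}\label{window}
\frac43<\Gamma_N\leq\Gamma_r\leq
\max\Big\{\alpha,\frac{4+\kappa}3\Big\}.
\end{equation}
\emph{For $\omega\geq-9/8$, the upper bound is $(4+\kappa)/3$.}
\medskip

For $\mu>0$ and $\omega\geq-9/8$, this has the following consequences.
\begin{itemize}
\item An isentropic polytrope has $\Gamma_s=\Gamma$. It is unstable for
$\Gamma\leq4/3$ and stable for $\Gamma\geq(4+\kappa)/3$, whatever its
mass and radius.
\item In metric $f(R)$ gravity, $\alpha=1/3$ and $\kappa<0.16$. Hence
$4/3<\Gamma_r<1.387$.
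\item Instability above $4/3$ occurs without convection. Take the
Lane-Emden density profile of index $4$ and $\alpha<1/15$. Equation
(\ref{refl}) gives $\nu'\leq\Phi'\leq(1+\alpha)\nu'$. Therefore
$\Gamma_s=\rho^2\Phi'/(p|\rho'|)\leq\frac54(1+\alpha)<\frac43$, and the
threshold is $\Gamma_r>4/3$.
\item The upper bound is close to optimal for large $\omega$. In a
homogeneous sphere, the separation $s\leq2r_1$ has weight
$s^2(1-3s/4r_1+s^3/16r_1^3)$. For $\mu r_1=2$, Eq.(\ref{GN}) gives
$\Gamma_N=\frac43+\frac{105-4245e^{-4}}{192}\alpha+O(\alpha^2)$. This
sphere is a limit of admissible profiles. The best constant $C$ in a
universal bound $\Gamma_r\leq\frac43+C\alpha$ thus lies between $0.141$
and $4/(3e^2)<0.181$.
\end{itemize}

\subsection*{Post-Newtonian Approximation}

For fixed $\mu>0$, the shift in Eq.(\ref{GN}) dominates the pN terms as
$\epsilon\to0$. For $V\equiv0$ this shift vanishes, and we calculate
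the next order. Introduce the metric $\hat h=A^2h$. By Eqs.(\ref{ham})
and (\ref{lapse}), its scalar curvature satisfies the exact relation
\begin{equation}\label{Rhat}
A^2\hat R=R-4\Delta\nu-2|\nabla\nu|^2
=2|\nabla\nu|^2+2|\nabla\sigma|^2-48\pi p .
\end{equation}

We use the second solution in Eq.(\ref{explicit}). Up to
$O(\epsilon^4)$, Eq.(\ref{W}) gives
\begin{align*}
W={}&\frac1{4\pi}\int A^3\big(|\nabla\sigma|^2
+2\sigma\nabla\sigma\cdot\nabla\nu-|\nabla\nu|^2\big)dV\\
&+\int A^3\big\{(2a\sigma+\alpha\sigma^2)\rho
+[3+9(\Gamma-1)(1-2a\sigma)]p\big\}dV .
\end{align*}
Multiplying Eq.(\ref{wave}) by $A^2\sigma$ and integrating yields
\[
4\pi a\int A^3\sigma(\rho-3p)\,dV=-\int A^3\big(|\nabla\sigma|^2
+2\sigma\nabla\sigma\cdot\nabla\nu\big)dV .
\]
With this identity and Eq.(\ref{Rhat}), we find
\begin{align*}
W={}&(9\Gamma-12)\int A^3(1-2a\sigma)p\,dV
-\frac1{8\pi}\int A^2\hat R\,d\hat V\\
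&-\frac1{2\pi}\int\sigma\nabla\sigma\cdot\nabla\nu
+\alpha\int\rho\sigma^2+O(\epsilon^4).
\end{align*}
In the usual pN coordinates, $\hat h_{ij}-\delta_{ij}$ is
$O(\epsilon^2)$, and it decays as $r^{-2}$ by Eq.(\ref{fall}). The
density $\hat R\sqrt{\hat h}$ is a divergence plus terms quadratic in
$\partial\hat h$, so $\int\hat R\,d\hat V=O(\epsilon^4)$. In the
remaining terms we may use $\sigma=a\nu$ and
$\int\nu|\nabla\nu|^2=-2\pi\int\rho\nu^2$. To this order,
\[
-\frac1{8\pi}\int A^2\hat R\,d\hat V=-\frac1{4\pi}\int\nu\hat R
=(1+\alpha)\int\rho\nu^2+12\int p\nu ,
\]
and the last two integrals in $W$ contribute
$(\alpha+\alpha^2)\int\rho\nu^2$. Since $\Phi=(1+\alpha)\nu$, a body of
any shape and anisotropy is unstable for
\begin{equation}\label{pN}
\Gamma<\frac43+\frac1{9\int p}\left[\frac{6(2\omega+3)}{\omega+2}
\int p|\Phi|-\int\rho\Phi^2\right]+O(\epsilon^2).
\end{equation}
This extends the pN instability analysis of fluid spheres
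\cite{Nutku,Ni} to axial and asymmetric anisotropic bodies.

As a check, consider a homogeneous fluid sphere and put
$\mathcal U=(1+\alpha)M/r_1$. Then $\int p=M\mathcal U/5$,
$\int p|\Phi|=9M\mathcal U^2/35$ and
$\int\rho\Phi^2=51M\mathcal U^2/35$. The criterion becomes
\[
\Gamma<\frac43+\frac{19\omega+20}{21(\omega+2)}\,\mathcal U .
\]
As $\omega\to\infty$, we recover Chandrasekhar's coefficient $19/21$
\cite{Ch}.

\subsection*{Strong Fields}

For $V\equiv0$, the exact criterion also gives a range that is
independent of compactness. Consider a sphere,
$h=dl^2+r^2d\Omega^2$, with radial pressure $p_r\geq0$. Anisotropy is
allowed. The radial field equation is
\[
\frac{2r_l\nu_l}r-\frac{1-r_l^2}{r^2}=8\pi p_r+\sigma_l^2 ,
\]
where the subscript $l$ denotes $d/dl$. The function $z=r_l+r\nu_l$
thus satisfies $z^2=1+r^2(8\pi p_r+\sigma_l^2+\nu_l^2)$. As $z=1$ at
the centre, we have $z\geq1$ everywhere. Outside the body, $z>1$ and
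$z-1=O(r^{-2})$. Integrating Eqs.(\ref{lapse}) and (\ref{wave}) from
the centre, with $|\rho-3p|\leq\rho+3p$, gives $\nu_l\geq0$ and
$|\sigma_l|\leq a\nu_l$.

Write $\hat h=d\hat l^2+\hat r^2d\Omega^2$, with $d\hat l=A\,dl$ and
$\hat r=Ar$. Then $d\hat r/d\hat l=z$ and
$\hat r^2\hat R=2(z-1)^2-4\,d[\hat r(z-1)]/d\hat l$. Integration by
parts gives
\[
\int A^2\hat R\,d\hat V=4\pi\int\Big[2A^2(z-1)^2
+4\hat r(z-1)\frac{dA^2}{d\hat l}\Big]d\hat l>0 .
\]
Equation (\ref{Rhat}) now implies
$(1+\alpha)\int A^3|\nabla\nu|^2dV>24\pi\int A^3p\,dV$. By
Eq.(\ref{zero}), $\Gamma_*[0]>\frac23+\frac2{3(1+\alpha)}$.

\medskip\noindent\textbf{Result 4.} \emph{For $V\equiv0$, every
spherical equilibrium of Section \textbf{2} with $p_r\geq0$ is
unstable, at any compactness, if}
\[
\Gamma\leq\frac43-\frac1{3(\omega+2)} .
\]
\emph{This range includes $\Gamma=1$ for all $\omega\geq-1$.}

\section{Concluding Remarks}

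We have studied the onset of dynamical instability in SBD gravity. The
main tool is a conformal perturbation built from the lapse. It solves
the linearized constraint on any static background and strains the
matter isotropically. Its energy therefore involves the material
response only through $\Gamma$. The resulting criterion (\ref{crit})
holds in the full theory for axial and asymmetric anisotropic bodies.

The ranges found here differ from those reported in \cite{SM}. Weakly
gravitating isolated bodies with $\Gamma=1$ are unstable. Moreover,
$\Gamma>1$ does not imply collapse: in the N limit with
$\omega\geq-9/8$, a convectively stable fluid star is stable once
$\Gamma\geq(4+\kappa)/3$. With a massive scalar field, the N threshold
is strictly larger than the value $4/3$ given in \cite{SM2}. In the
unscreened regime, the shift is also opposite in sign to that reported
in \cite{Sak}, and it obeys the universal bound (\ref{window}). The
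physical reason is that contraction brings more pairs of particles
within the range of the scalar force. Our N results do not apply to
partially screened stars.

The analysis is linear and concerns non-rotating bodies. Beyond the N
limit, and for anisotropic matter, we have obtained sufficient
conditions for instability only. It would be interesting to find a
matching stability bound in the full theory.

\section*{Appendix A}
\renewcommand{\theequation}{A\arabic{equation}}
\setcounter{equation}{0}

\noindent\emph{Derivation of Eq.(\ref{F}).} Differentiate
Eq.(\ref{Ceta}) twice at $\eta=0$ and use Eq.(\ref{ham}). The result is
$-4(\Delta f_2-f_2\Delta A/A+F)$, with
\begin{align*}
F={}&2f\Delta f+2f\nabla\sigma\cdot\nabla\chi+|\nabla f|^2
+|\nabla\chi|^2-(U+4\pi\rho)f^2\\
&+9Uf^2+6U'f\chi+U''\chi^2\\
&+4\pi\big[\alpha\chi^2\rho-6a\chi(f+a\chi)p
+9(\Gamma-1)(f+a\chi)^2p\big].
\end{align*}
By Eqs.(\ref{lapse}) and (\ref{first}), the first two terms equal
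\[
\frac{\Delta A}Af^2+[4\pi(\rho+3p)-2U]f^2-2[4\pi a(\rho-3p)+U']f\chi .
\]
Collecting terms gives Eqs.(\ref{F}) and (\ref{P}).

\medskip\noindent\emph{Minimum of Eq.(\ref{WN}).} The minimizer
satisfies $(\mu^2-\Delta)\chi=4\pi a\rho-2\mu^2\sigma$. Since
$(\mu^2-\Delta)e^{-\mu s}=2\mu Y$, it is
$\chi=a[(1+\mu s)Y]*\rho$. At the minimum, the terms containing $\chi$
add up to $\frac{\mu^2}{2\pi}\int\sigma\chi-a\int\rho\chi$. We use
$Y*Y=2\pi e^{-\mu s}/\mu$ and its derivative with respect to $\mu$,
which gives $Y*e^{-\mu s}=\pi(1+\mu s)e^{-\mu s}/\mu^2$. Then
\begin{align*}
\frac{\mu^2}{2\pi}\int\sigma\chi
&=-\frac\alpha2\langle(3\mu s+\mu^2s^2)Y\rangle,&
a\int\rho\chi&=\alpha\langle(1+\mu s)Y\rangle,\\
\frac{3\mu^2}{4\pi}\int\sigma^2&=\frac{3\alpha}2\langle\mu sY\rangle,&
\frac1{4\pi}\int|\nabla\nu|^2&=\langle s^{-1}\rangle .
\end{align*}
For $V\equiv0$, the two terms on the left are absent. By
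Eq.(\ref{virial}), the minimum equals
$(9\Gamma-12)\int p-\frac\alpha2\langle\mu^2s^2Y\rangle
=9(\Gamma-\Gamma_N)\int p$.

\medskip\noindent\emph{The second inequality in Eq.(\ref{two}).}
Measure lengths in units of $1/\mu$, and let $m(r)$ be the mass inside
radius $r$. Let $i_l$ and $k_l$ be the modified spherical Bessel
functions, normalized so that
\[
y^2k_1(y)=(1+y)e^{-y},\quad y^3k_2(y)=(3+3y+y^2)e^{-y},\quad
i_1k_2+i_2k_1=y^{-2}.
\]
For $|\mathbf x|=r<|\mathbf y|=y$, the angular average of
$Y\,\mathbf x\cdot\mathbf y$ is $ry\,i_1(r)k_1(y)>0$. The
Cauchy-Schwarz inequality gives
\[
[\zeta(y)-\zeta(r)]^2\leq\Big(\frac1r-\frac1y\Big)
\int_r^yt^2\zeta'(t)^2dt .
\]
Writing $\varphi_r(y)=(y-r)(1+y)e^{-y}$, we obtain
\begin{equation}\label{A1}
Q_2\leq4\pi\alpha\int_0^{r_1}dt\,t^2\zeta'(t)^2\int_0^tdm(r)\,i_1(r)
\int_t^\infty\rho(y)\varphi_r(y)\,dy .
\end{equation}
We claim that, for $0<r<t$,
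\begin{equation}\label{A2}
i_1(r)\int_t^\infty\rho(y)\varphi_r(y)\,dy\leq
t^2\int_t^\infty\frac{\rho(y)}{y^2}\,dy .
\end{equation}
A decreasing density is a positive superposition of step functions. It
therefore suffices to take $\rho=1$ for $y<d$ and $\rho=0$ otherwise,
with $d>t$. The right side is then $t(d-t)/d$, and the claim becomes
\begin{equation}\label{A3}
i_1(r)\Big(\frac1t+\frac1{d-t}\Big)\int_t^d\varphi_r\,dy\leq1 .
\end{equation}
With $u=y-r$, we have $\varphi_r=e^{-r}u(1+r+u)e^{-u}$. Since
$ue^{-u}\leq1$ and $u^2e^{-u}\leq1$,
\[
\frac1t\int_t^d\varphi_r\leq\frac1r\int_r^\infty\varphi_r
=\frac{3+r}re^{-r},\qquad
\frac1{d-t}\int_t^d\varphi_r\leq(2+r)e^{-r}.
\]
These two bounds add up to $r^2k_2(r)$. The left side of Eq.(\ref{A3})
is thus at most $r^2i_1k_2=1-r^2i_2k_1<1$, which proves Eq.(\ref{A2}).

Finally, Eq.(\ref{refl}) with $H=H_0-s^{-3}$ gives
$\Phi'(y)\geq m(y)/y^2$. Hence
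\[
p(t)=\int_t^\infty\rho\,\Phi'\,dy\geq
m(t)\int_t^\infty\frac{\rho(y)}{y^2}\,dy .
\]
Combining this with Eqs.(\ref{A1}) and (\ref{A2}) yields
$Q_2\leq4\pi\alpha\int p\,t^4\zeta'^2dt=\alpha\int pr^2\zeta'^2\,d^3x$,
as required.

\begin{thebibliography}{99}

\bibitem{BD} Brans, C. and Dicke, R.H.: Phys. Rev. \textbf{124}(1961)925.

\bibitem{Ledoux} Ledoux, P.: Astrophys. J. \textbf{104}(1946)333.

\bibitem{Ch} Chandrasekhar, S.: Astrophys. J. \textbf{140}(1964)417;
ibid. \textbf{142}(1965)1519.

\bibitem{Nutku} Nutku, Y.: Astrophys. J. \textbf{155}(1969)999.

\bibitem{Ni} Ni, W.-T.: Astrophys. J. \textbf{181}(1973)939.

\bibitem{TPP} Lin, Z. and Zeng, C.: Commun. Pure Appl. Math.
\textbf{75}(2022)2511; Had\v zi\'c, M. and Lin, Z.: \emph{Turning point
principle for relativistic stars}, arXiv:2006.09749.

\bibitem{LWZ} Lin, Z., Wang, Y. and Zhu, H.: \emph{Stability of
non-isentropic gaseous stars}, arXiv:2609.14250.

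\bibitem{Harada} Harada, T.: Phys. Rev. D \textbf{57}(1998)4802;
Seifert, M.D.: Phys. Rev. D \textbf{76}(2007)064002.

\bibitem{Num} Li, Z., Yu, Z.-X., Luo, Z., Li, S. and Yu, H.:
arXiv:2507.18916; Lam, A.T.-L. et al.: arXiv:2502.03973.

\bibitem{SM} Sharif, M. and Manzoor, R.: \emph{Dynamics of axial
symmetric system in self-interacting Brans-Dicke gravity},
arXiv:1606.00758.

\bibitem{SB} Sharif, M. and Bhatti, M.Z.: \emph{Stability analysis of
axial reflection symmetric spacetime}, arXiv:1506.00620.

\bibitem{SM2} Sharif, M. and Manzoor, R.: \emph{Stability of
oscillating gaseous masses in massive Brans-Dicke gravity},
arXiv:1708.06245.

\bibitem{Sak} Sakstein, J.: \emph{Stellar oscillations in modified
gravity}, arXiv:1309.0495.

\bibitem{CQ} Carter, B. and Quintana, H.: Proc. R. Soc. Lond. A
\textbf{331}(1972)57.

\bibitem{Lich} Lichnerowicz, A.: \emph{Th\'eories Relativistes de la
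Gravitation et de l'\'Electromagn\'etisme} (Masson, 1955); Heusler, M.:
\emph{Black Hole Uniqueness Theorems} (Cambridge University Press,
1996).

\bibitem{PW} Prabhu, K. and Wald, R.M.: Commun. Math. Phys.
\textbf{340}(2015)253; Prabhu, K., Schiffrin, J.S. and Wald, R.M.:
Class. Quantum Grav. \textbf{33}(2016)185007.

\bibitem{LMP} Laval, G., Mercier, C. and Pellat, R.: Nucl. Fusion
\textbf{5}(1965)156.

\bibitem{GSW} Green, S.R., Schiffrin, J.S. and Wald, R.M.:
\emph{Dynamic and thermodynamic stability of relativistic, perfect
fluid stars}, arXiv:1309.0177.

\bibitem{AL} Lebovitz, N.R.: Astrophys. J. \textbf{142}(1965)229;
Binney, J. and Tremaine, S.: \emph{Galactic Dynamics} (Princeton
University Press, 2008), Chapter 5.

\end{thebibliography}

\end{document}
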